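\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oK}{\overline{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\zabs}{\zeta_{\mathrm{abs}}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
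\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\title[Heights and the concave transform via traces]{Heights of points and the Boucksom--Chen concave transform via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Ballaÿ bounds the height of a point from below by the value at the origin of the Boucksom--Chen concave transform, for any valuation of maximal rank centered at that point. It is the basis of his criteria for arithmetic nefness and ampleness in terms of arithmetic Okounkov bodies. We give a short elementary proof of this theorem in full generality. Taking traces along a Noether normalization turns small sections into polynomials, to which Cauchy's inequality and the product formula apply directly. Singular points and real coefficients need no separate treatment, and neither alterations nor Hensel's lemma are used.
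\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To a big divisor $D$ on a projective variety of dimension $d$ and a valuation $\nu$ of maximal rank, Lazarsfeld and Musta\c{t}\u{a} \cite{LM} and Kaveh and Khovanskii \cite{KK} attach a convex body $\Delta_\nu(D)\subseteq\bR^d$. Küronya and Lozovanu \cite{KL,KLDoc} found that the part of this body near the origin reflects the positivity of $D$ at the center of $\nu$. Park and Shin \cite{PS} carried their results over to all characteristics.

Over a global field, an adelic structure $\oD$ on $D$ gives rise to a concave function $G_{\oD,\nu}$ on $\Delta_\nu(D)$, introduced by Boucksom and Chen \cite{BC}. The region between $0$ and its graph is the arithmetic Okounkov body $\widehat{\Delta}_\nu(\oD)$. In the toric case, Burgos Gil, Moriwaki, Philippon and Sombra \cite{BMPS} read the arithmetic positivity of $\oD$ from this function. Ballaÿ \cite{Ba} did so for general projective varieties, by means of a single inequality between $G_{\oD,\nu}$ and the height function $\hh_{\oD}$. The purpose of this note is to simplify the proof of that inequality.

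\subsection{Main results}

Let $X$ be a projective variety of dimension $d\geq1$ over a global field $K$, assumed normal and geometrically integral. We prove the following statement, which is \cite[Theorem 1.1]{Ba}.

\begin{theorem}[Theorem \ref{thmkey}]\label{thmintro}
Let $\oD$ be an adelic $\bR$-Cartier divisor on $X$ whose underlying divisor $D$ is nef. Let $\nu$ be a valuation of maximal rank on $\Rat(X_{\oK})$, with center $x\in X(\oK)$. Then $\Delta_\nu(D)$ contains the origin, and
\[\hh_{\oD}(x)\geq G_{\oD,\nu}(0).\]
\end{theorem}

The proof gives a little more. If $D$ is only pseudo-effective, then for each $\varepsilon>0$ there is a linear form $L$ such that $G_{\oD,\nu}\leq\hh_{\oD}(x)+\varepsilon+L$ on the whole of $\Delta_\nu(D)$.

Ballaÿ's formulae for the absolute minimum and his criteria for nefness and ampleness \cite[Corollary 1.2, Theorems 1.3 and 1.4]{Ba} follow from Theorem \ref{thmintro} and standard theorems on volumes and ampleness. We include these deductions as Corollaries \ref{coromin}, \ref{coronef} and \ref{coroample}, although the simplification we claim concerns Theorem \ref{thmintro}.

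\subsection{Earlier work}

The only earlier proof of Theorem \ref{thmintro} that we know is the original one.\footnote{Our description of \cite{Ba}, and the numbering, refer to its arXiv version.} It starts from an adelic Cauchy inequality for an ample Cartier divisor at a regular point. This is obtained from a projection that is étale at $x$, which is inverted analytically at every place; Vojta's multivariable Hensel lemma controls the radii of convergence. Singular points are then reached through de Jong's alteration theorem, and $\bR$-divisors through approximation by ample $\bQ$-divisors.

We keep Ballaÿ's guiding idea: apply Cauchy's inequality on polydiscs that shrink at finitely many places, and sum over all places. Estimates of this kind for leading coefficients appear earlier in the work of Witt Nyström \cite{WN} and Yuan \cite{Yuan}. We also mention that, for smooth varieties over number fields, the second formula of Corollary \ref{coromin} is stated in a 2014 preprint of Ikoma \cite{Ikoma}, which approaches it through asymptotic multiplicities of small sections.

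\subsection{Ideas of proof}

We push sections forward along a projection instead of inverting it. Let $z\colon U\to\mathbb{A}^d$ be a finite separable map from an affine neighbourhood of $x$, with $z(x)=0$. It is allowed to ramify at $x$. Let $\eta$ be a function equal to $1$ at $x$ and to $0$ on the rest of $z^{-1}(0)$. If $f$ is the local equation of a small section of $m\oD$, we consider the polynomials
\[\Tr(b_j\,\eta^m f)\in\oK[z_1,\dots,z_d],\]
where $(b_j)$ is a fixed basis of $\Rat(X_{\oK})$ over $\oK(z)$. Because of the factor $\eta^m$, their size near $0$ is governed by the metrics at $x$ alone. If $x$ has negative height, the product formula forces them to vanish at $0$ to an order proportional to $m$. Trace duality transfers this vanishing back to $f$ (Proposition \ref{propCauchy}).

It remains to bound the order of vanishing at $x$ by a linear function of $\nu$ (Lemma \ref{lemmaorder}). For an admissible flag, this is the inequality $\ord_x\leq\nu_1+\dots+\nu_d$ used by Küronya and Lozovanu \cite{KLDoc}. The general case could be extracted from the local uniformization theorem of Knaf and Kuhlmann \cite{KnKu}, but a short induction with the Artin--Rees lemma suffices.

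The algebra needed for these two steps is textbook material: Noether normalization, duality for the trace form, finiteness of integral closure, and the Artin--Rees lemma. The proof of Theorem \ref{thmintro} takes only definitions from \cite{Ba}, and uses no theorem about Okounkov bodies or arithmetic volumes.

\subsection{Organization of the paper}

Section \ref{secadelic} describes an adelic divisor in an affine chart. Section \ref{secCauchy} contains the trace argument. Section \ref{secOk} recalls the concave transform and compares valuations with orders of vanishing. Theorem \ref{thmintro} and its corollaries are proved in Section \ref{secpos}.

\subsection{Conventions and terminology}

\subsubsection{} A global field is a finite extension $K$ of $\bQ$ or of $k_0(T)$, where $k_0$ is any field. We write $\mathcal S$ for the spectrum of its ring of integers in the first case, and for the regular projective curve with function field $K$ in the second. Each place $v\in\Sigma_K$ has an absolute value $|\cdot|_v$ and a weight $n_v>0$, normalized as in \cite{Ba}. The product formula reads $\sum_vn_v\ln|a|_v=0$ for $a\in K^\times$. If $K'/K$ is finite, then $|\cdot|_w$ extends $|\cdot|_v$ for $w\mid v$, and $\sum_{w\mid v}n_w=n_v$.

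\subsubsection{} We denote by $\bC_v$ the completed algebraic closure of $K_v$. For a $K$-variety $Y$, we let $Y_v^{\an}$ be the Berkovich analytification of $Y_{\bC_v}$, which is $Y(\bC)$ for Archimedean $v$. Whenever $w$ is a place of a finite extension $K'$, the letter $v$ stands for the place of $K$ below it, and we fix a $K$-embedding $K'\to\bC_v$ inducing $w$. A point $x\in Y(K')$ then gives a point $x_w\in Y^{\an}_v$, and a regular function $f$ on $Y_{K'}$ gives a continuous function $|f|_w$ on $Y_v^{\an}$.

\subsubsection{} If $\fm$ is a proper ideal of a Noetherian domain and $f\neq0$, we let $\ord_\fm f$ be the largest integer $k\geq0$ with $f\in\fm^k$.

\section{Adelic \texorpdfstring{$\bR$}{R}-Cartier divisors in an affine chart}\label{secadelic}

\subsection{Definitions}\label{paragdef}

Following Moriwaki \cite{Mor}, an adelic $\bR$-Cartier divisor $\oD=(D,(g_v)_{v\in\Sigma_K})$ consists of an $\bR$-Cartier divisor $D$ on $X$ and Galois invariant functions $g_v$ on $X_v^{\an}$, defined off the support of $D$, subject to two conditions.
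\begin{enumerate}
\item If $D=\sum_ia_i\divi(u_i)$ on an open set $U\subseteq X$, then $\frac12g_v+\sum_ia_i\ln|u_i|_v$ extends continuously to $U_v^{\an}$.
\item There is a projective model $(\mathcal X,\mathcal D)$ of $(X,D)$ over a dense open set $\mathcal S_0\subseteq\mathcal S$ which induces $g_v$ for every $v\in\mathcal S_0$. That is, if $\mathcal D=\sum_ia_i\divi(u_i)$ on an open set $\mathcal U\subseteq\mathcal X$, then the function in (1) vanishes at the points whose reduction lies in $\mathcal U$.
\end{enumerate}

We regard $\Gamma(X,mD)$ as the space of rational functions $s$ with $s=0$ or $\divi(s)+mD\geq0$, and we put $\|s\|_{v,\sup}=\sup|s|_v\,e^{-mg_v/2}$. Fix real numbers $\xi_v$, almost all zero, with $\frac12\sum_vn_v\xi_v=1$, and let $\overline\xi=(0,(\xi_v)_v)$. For $m\geq1$ and $t\in\bR$, we let $W_m^t\subseteq\Rat(X_{\oK})$ be the $\oK$-span of the sections $s\in\Gamma(X,mD)$ such that
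\begin{equation}\label{eqsmall}
\|s\|_{v,\sup}\leq e^{-mt\xi_v/2}\quad\text{for all }v\in\Sigma_K.
\end{equation}
Since the supremum norms are submultiplicative, $W^t_m\cdot W^t_{m'}\subseteq W^t_{m+m'}$.

\subsection{Heights and sections in a chart}\label{paragchart}

Let $x\in X(\oK)$. Choose an affine open set $\mathcal U\subseteq\mathcal X$ containing the image of $x$, on which
\[\mathcal D=\sum_ia_i\divi(u_i),\qquad a_i\in\bR.\]
Splitting each $u_i$ into a numerator and a denominator, we may assume that $u_i\in\cO(\mathcal U)\setminus\{0\}$. The generic fiber $U$ of $\mathcal U$ is an affine open subset of $X$, and
\[\psi_v=\tfrac12g_v+\sum_ia_i\ln|u_i|_v\]
is a continuous function on $U_v^{\an}$. Let $\mathcal T$ be a finite set of generators of $\cO(\mathcal U)$ as an algebra over $\bZ$, respectively over $k_0$. A point at which these generators are integral has its reduction in $\mathcal U$, so
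\begin{equation}\label{eqgood}
\psi_v(y)=0\quad\text{if }v\in\mathcal S_0\text{ and }|\tau(y)|_v\leq1\text{ for all }\tau\in\mathcal T.
\end{equation}
By definition, the height of $x$ is
\begin{equation}\label{eqheight}
\hh_{\oD}(x)=\sum_{w\in\Sigma_{K'}}n_w\psi_v(x_w),
\end{equation}
where $K'$ is any finite extension of $K$ over which $x$ is defined. It is independent of the choices and linear in $\oD$.

For $s\in\Gamma(X,mD)$ we put
\begin{equation}\label{eqfs}
f_s=s\prod_iu_i^{\lceil ma_i\rceil}.
\end{equation}
This function has no poles on the normal variety $U$, so it lies in $\cO(U)$. As $0\leq\lceil ma_i\rceil-ma_i<1$, we have
\begin{equation}\label{eqbound}
|f_s|_v\leq\|s\|_{v,\sup}\;e^{m\psi_v}\prod_i\max\{1,|u_i|_v\}\quad\text{on }U_v^{\an}.
\end{equation}
Finally, let $A$ be the domain $\cO(U)\otimes_K\oK$, and let $\fm\subset A$ be the maximal ideal of $x$. Formula \eqref{eqfs} defines an injective $\oK$-linear map $W_m^t\to A$.

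\section{Cauchy's inequality for traces of sections}\label{secCauchy}

We keep the notation of §\,\ref{paragchart}. The next proposition takes the place of \cite[Proposition 3.1]{Ba}. It makes no assumption on $\oD$ or on $x$.

\begin{prop}\label{propCauchy}
There is an element $\delta\in A\setminus\{0\}$ with the following property. For every $\varepsilon>0$ there are constants $\rho,c\geq0$ such that
\[mt\leq m\bigl(\hh_{\oD}(x)+\varepsilon\bigr)+\rho\ord_\fm(\delta f_s)+c\]
for all $m\geq1$, $t\in\bR$ and $s\in W_m^t\setminus\{0\}$.
\end{prop}

\begin{proof}
\textbf{Step 1: the projection.} The field $\oK$ is infinite and perfect, so Noether normalization holds in its separable form \cite[Vol.~I, Chap.~V, §4, Theorem 8]{ZS}: there are algebraically independent $z_1,\dots,z_d\in A$ such that $A$ is finite over $\oK[z]$ and $\Frac A$ is separable over $\oK(z)$. Subtracting constants, we assume that $z_i\in\fm$. The trace $\Tr$ of this field extension maps $A$ into $\oK[z]$, because $\oK[z]$ is integrally closed.

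Let $b_1,\dots,b_N\in A$ be a basis of the extension, and let $b_1^*,\dots,b_N^*$ be the dual basis for the trace form. Choose $\delta\in A\setminus\{0\}$ such that every $\delta b_j^*$ lies in $A$. Then
\begin{equation}\label{eqdual}
\delta f=\sum_{j=1}^N\Tr(b_jf)\,\delta b_j^*\quad\text{for all }f\in A.
\end{equation}
Choose also $\eta\in A$ equal to $1$ at $x$ and to $0$ at the other points of the finite set $z^{-1}(0)$. Let $K'$ be a finite extension of $K$, large enough that $x$, the $z_i$, the $b_j$ and $\eta$ are defined over $K'$ and that $A'=\cO(U)\otimes_KK'$ is finite over $K'[z]$. Traces commute with extension of scalars, so $\Tr(A')\subseteq K'[z]$.

\smallskip
\textbf{Step 2: the radii.} For $w\in\Sigma_{K'}$ and $r\geq0$, put
\[B_w(r)=\{y\in U_v^{\an}\mid\max_i|z_i(y)|_w\leq r\},\qquad M_w(r)=\max_{B_w(r)}|\eta|_w\,e^{\psi_v}.\]
The sets $B_w(r)$ are compact since $z$ is finite. As $r\to0$ they decrease to the fiber $B_w(0)$, so the choice of $\eta$ gives
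\begin{equation}\label{eqlimit}
\lim_{r\to0}M_w(r)=M_w(0)=e^{\psi_v(x_w)}.
\end{equation}

An element of $A'$ satisfies a monic equation over $K'[z]$. It is therefore bounded by $1$ on $B_w(1)$ at every non-Archimedean place $w$ where the coefficients of that equation are integral. Apply this to $\eta$, the $b_j$, the $u_i$ and the elements of $\mathcal T$, and use \eqref{eqgood}. We obtain a finite set $\mathcal P\subset\Sigma_{K'}$, containing the Archimedean places, such that for $w\notin\mathcal P$
\begin{equation}\label{eqalmostall}
|\eta|_w,\ |b_j|_w,\ |u_i|_w\leq1\quad\text{and}\quad\psi_v=0\qquad\text{on }B_w(1).
\end{equation}
For $w\notin\mathcal P$ we set $r_w=1$, so that $M_w(r_w)=1=e^{\psi_v(x_w)}$. By \eqref{eqheight} and \eqref{eqlimit}, we can choose $r_w\in(0,1]$ for $w\in\mathcal P$ so that
\begin{equation}\label{eqradii}
\sum_wn_w\ln M_w(r_w)\leq\hh_{\oD}(x)+\varepsilon.
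\end{equation}

\smallskip
\textbf{Step 3: the product formula.} Suppose first that $s\in\Gamma(X,mD)$ satisfies \eqref{eqsmall}, and consider one of the polynomials
\[P=\Tr(b_j\eta^mf_s)\in K'[z].\]
At a point of $\bC_v^d$ outside a fixed hypersurface, the value of $P$ is the sum of the values of $b_j\eta^mf_s$ at the $N$ preimages of that point. Such points are dense in the closed polydisc of radius $r_w$ about $0$. Hence \eqref{eqsmall} and \eqref{eqbound} give
\[|P|_w\leq C_w\,M_w(r_w)^m\,e^{-mt\xi_v/2}\]
on this polydisc. Here $C_w=1$ for $w\notin\mathcal P$, by \eqref{eqalmostall} and the ultrametric inequality. For $w\in\mathcal P$, we take for $C_w\geq1$ a common bound on $B_w(1)$ for the functions $N|b_j|_w\prod_i\max\{1,|u_i|_w\}$.

Let $\gamma z^\beta$ be a non-zero term of $P$, of total degree $|\beta|$. Cauchy's inequality for polynomials, valid at all places, yields
\[|\gamma|_w\leq r_w^{-|\beta|}\,C_w\,M_w(r_w)^m\,e^{-mt\xi_v/2}.\]
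Put $\rho=-\sum_wn_w\ln r_w$ and $c=\sum_wn_w\ln C_w$. These numbers are non-negative and do not depend on $m$, $t$, $s$ or $j$. The product formula for $\gamma\in K'^\times$ and \eqref{eqradii} give
\begin{equation}\label{eqdegree}
mt\leq m\bigl(\hh_{\oD}(x)+\varepsilon\bigr)+\rho|\beta|+c.
\end{equation}

Now let $s$ be any non-zero element of $W_m^t$. The polynomial $\Tr(b_j\eta^mf_s)$ depends $\oK$-linearly on $s$, so \eqref{eqdegree} still holds for every monomial $z^\beta$ occurring in it. Let $k=\ord_\fm(\delta f_s)$. As $\eta$ is invertible modulo $\fm^{k+1}$, we have $\delta\eta^mf_s\notin\fm^{k+1}$. Since the $z_i$ lie in $\fm$, identity \eqref{eqdual} shows that some $\Tr(b_j\eta^mf_s)$ contains a monomial of degree $|\beta|\leq k$. Inequality \eqref{eqdegree} for this monomial proves the proposition.
\end{proof}

\section{Valuations and the concave transform}\label{secOk}

\subsection{Valuations and orders of vanishing}

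Let $F$ be a finitely generated extension of $\oK$ of transcendence degree $d$. A \emph{valuation of maximal rank} on $F$ is a surjective valuation $\nu\colon F^\times\to\bZ^d$, trivial on $\oK$, where $\bZ^d$ is ordered lexicographically. When $F=\Rat(X_{\oK})$, the center of $\nu$ on $X_{\oK}$ is a closed point.

\begin{lemma}\label{lemmaorder}
Let $A$ be a finitely generated $\oK$-domain of dimension $d\geq0$. Let $\nu$ be a valuation of maximal rank on $\Frac A$ which is non-negative on $A$, and let $\fm=\{f\in A\mid\nu(f)>0\}$. Then there is a linear form $\ell$ on $\bR^d$ such that
\[\ord_\fm f\leq\ell(\nu(f))\quad\text{for all }f\in A\setminus\{0\}.\]
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $\fm=0$ and $\ell=0$ works.

Let $d\geq1$, and choose $\pi_1,\dots,\pi_d\in\Frac A$ whose values form the standard basis of $\bZ^d$. The integral closure of $A[\pi_1,\dots,\pi_d]$ is finitely generated and lies in the valuation ring of $\nu$. Replacing $A$ by this ring can only increase $\ord_\fm f$. So we may assume that $A$ is normal and contains the $\pi_i$.

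Let $\nu_1$ be the first coordinate of $\nu$, and let $\fp$ be the non-zero prime ideal $\{f\in A\mid\nu_1(f)>0\}$. For $f\in A\setminus\fp$, the value $\nu(f)\in\{0\}\times\bZ^{d-1}$ depends only on $f$ modulo $\fp$. Thus $\nu$ induces a valuation on $\Frac(A/\fp)$ with value group $\{0\}\times\bZ^{d-1}$. Distinct monomials in $\pi_2,\dots,\pi_d$ have distinct values, so these elements are algebraically independent modulo $\fp$. Hence $\dim A/\fp=d-1$, and the induction hypothesis applies to $A/\fp$. It provides a linear form $\ell'$ on $\{0\}\times\bR^{d-1}$ with
\begin{equation}\label{eqind}
\ord_\fm f\leq\ord_{\fm/\fp}(f\bmod\fp)\leq\ell'(\nu(f))\quad\text{for all }f\in A\setminus\fp.
\end{equation}

Since $A$ is normal and $\fp$ has height one, $A_\fp$ is a discrete valuation ring. It has $\pi_1$ as a uniformizer, because $\nu_1(\pi_1)=1$. Choose $\omega\in A\setminus\fp$ with $\omega\fp\subseteq\pi_1A$, and put $\theta=\omega/\pi_1$. Then $\theta\fp\subseteq A$ and $\nu_1(\theta)=-1$. By the Artin--Rees lemma, there is an integer $\kappa\geq0$ such that $\pi_1A\cap\fm^k\subseteq\pi_1\fm^{k-\kappa}$ for all $k\geq\kappa$. Consequently
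\[\ord_\fm f\leq\ord_\fm(\omega f)=\ord_\fm(\pi_1\cdot\theta f)\leq\kappa+\ord_\fm(\theta f)\quad\text{for all }f\in\fp\setminus\{0\}.\]
Given $f\in A\setminus\{0\}$, we apply this inequality $a=\nu_1(f)$ times, and then apply \eqref{eqind} to $\theta^af\in A\setminus\fp$. We obtain
\[\ord_\fm f\leq\kappa\,\nu_1(f)+\ell'\bigl(\nu(f)+\nu_1(f)\,\nu(\theta)\bigr),\]
and the right-hand side is linear in $\nu(f)$.
\end{proof}

\begin{rema}
It matters that the lemma is an inequality between real numbers, since it will be passed to a Euclidean closure. A lexicographic lower bound for $\nu(f)$, as in the proof of \cite[Claim 5.2]{Ba}, need not survive that step: the vectors $(1/n,0)$ exceed $(0,1)$ and tend to the origin. Lemma \ref{lemmaorder} takes care of this point.
\end{rema}

\subsection{Okounkov bodies and the concave transform}

Let $\nu$ be a valuation of maximal rank on $\Rat(X_{\oK})$ with center $x$. If $D=\sum_ia_i\divi(u_i)$ near $x$, we put $\nu(D)=\sum_ia_i\nu(u_i)$. Suppose that $D$ is big. Its \emph{Okounkov body} $\Delta_\nu(D)$ is the closure in $\bR^d$ of the set of points
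\[\frac{\nu(s)}{m}+\nu(D),\qquad m\geq1,\quad0\neq s\in\Gamma(X,mD)\otimes_K\oK.\]
Restricting to $s\in W_m^t$ defines a closed subset $\Delta_\nu^t(\oD)$. The \emph{concave transform} of $\oD$ is the function on $\Delta_\nu(D)$ given by
\[G_{\oD,\nu}(\alpha)=\sup\{t\in\bR\mid\alpha\in\Delta_\nu^t(\oD)\}.\]

Ballaÿ extends these definitions to pseudo-effective $D$ by
\begin{equation}\label{eqpseff}
\Delta_\nu(D)=\bigcap_H\Delta_\nu(D+H),\qquad G_{\oD,\nu}=\inf_{\oH}G_{\oD+\oH,\nu}.
\end{equation}
Here $H$ runs over the ample $\bR$-Cartier divisors, and $\oH$ over the ample adelic $\bR$-Cartier divisors in the sense of \cite[Definition 3.18]{BMPS}. For Theorem \ref{thmintro} we only need to know that such $\oH$ exist, are stable under positive scaling, and have ample underlying divisors. The two definitions agree for big $D$ \cite[§4.3]{Ba}, but our proof of Theorem \ref{thmintro} applies to either one. Finally, the \emph{arithmetic Okounkov body} is
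\[\widehat\Delta_\nu(\oD)=\{(\alpha,t)\in\Delta_\nu(D)\times\bR\mid0\leq t\leq G_{\oD,\nu}(\alpha)\}.\]

The following fact is well known (see \cite{Bou}); we prove it for completeness.

\begin{lemma}\label{lemmaorigin}
If $D$ is nef, then $0\in\Delta_\nu(D)$.
\end{lemma}

\begin{proof}
Suppose that $D$ is ample, say $D=\sum_ic_iH_i$ with $c_i>0$ and $H_i$ very ample. Fix a Cartier divisor $B$ such that $E_m=B+\sum_i(mc_i-\lfloor mc_i\rfloor)H_i$ is effective for all $m$. For large $m$, the Cartier divisor $mD-E_m$ is globally generated, so it has a section $s$ that does not vanish at $x$. Then $s\in\Gamma(X,mD)$, and $\nu(s)/m+\nu(D)=\nu(E_m)/m$ tends to $0$. This settles the ample case, and hence the nef case under definition \eqref{eqpseff}.

If $D$ is nef and big and the first definition is used, write $D=H+E$ with $H$ ample and $E$ effective. For $0<\lambda\leq1$ the divisor $D-\lambda E$ is ample, so $\lambda\nu(E)\in\Delta_\nu(D-\lambda E)+\lambda\nu(E)\subseteq\Delta_\nu(D)$. Now let $\lambda\to0$.
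\end{proof}

\section{Heights and positivity via the concave transform}\label{secpos}

\subsection{The height inequality}

\begin{theorem}\label{thmkey}
Let $\oD$ be an adelic $\bR$-Cartier divisor on $X$ with $D$ pseudo-effective, and let $\nu$ be a valuation of maximal rank on $\Rat(X_{\oK})$ with center $x$. For every $\varepsilon>0$ there is a linear form $L$ on $\bR^d$ such that
\begin{equation}\label{eqaffine}
G_{\oD,\nu}(\alpha)\leq\hh_{\oD}(x)+\varepsilon+L(\alpha)\quad\text{for all }\alpha\in\Delta_\nu(D).
\end{equation}
If $D$ is nef, then $0\in\Delta_\nu(D)$ and $\hh_{\oD}(x)\geq G_{\oD,\nu}(0)$.
\end{theorem}

\begin{proof}
Assume first that $D$ is big, and let $A$ and $\fm$ be as in §\,\ref{paragchart}. Since $\nu$ is centered at $x$, Lemma \ref{lemmaorder} applies to them and gives a linear form $\ell$. Take $\delta,\rho,c$ from Proposition \ref{propCauchy} and put $L=\rho\ell$. Let $s\in W_m^t\setminus\{0\}$. For every $q\geq1$ we have $s^q\in W_{qm}^t$, so the proposition and the lemma give
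\[qmt\leq qm\bigl(\hh_{\oD}(x)+\varepsilon\bigr)+L\Bigl(\nu(\delta)+q\nu(s)+\sum_i\lceil qma_i\rceil\nu(u_i)\Bigr)+c.\]
Dividing by $qm$ and letting $q\to\infty$, we find that
\[t\leq\hh_{\oD}(x)+\varepsilon+L(\alpha)\]
for $\alpha=\nu(s)/m+\nu(D)$. By continuity of $L$, this holds for all $\alpha\in\Delta_\nu^t(\oD)$. As $L$ does not depend on $t$, we obtain \eqref{eqaffine}.

If $D$ is pseudo-effective, scale an ample $\oH$ so that $\hh_{\oH}(x)\leq\varepsilon/2$. We have $G_{\oD,\nu}\leq G_{\oD+\oH,\nu}$ by \eqref{eqpseff}, and \eqref{eqaffine} follows from the big case applied to $\oD+\oH$ and $\varepsilon/2$.

If $D$ is nef, Lemma \ref{lemmaorigin} allows us to take $\alpha=0$ in \eqref{eqaffine}. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\subsection{The absolute minimum and arithmetic nefness}

Theorem \ref{thmintro} is now proved, and we turn to the consequences drawn from it in \cite{Ba}. Recall that $\oD$ is \emph{semi-positive} if each $g_v$ is a uniform limit of smooth plurisubharmonic Green functions (for Archimedean $v$) or of Green functions of relatively nef models (for the other $v$). This forces $D$ to be nef. We put $\zabs(\oD)=\inf_{x\in X(\oK)}\hh_{\oD}(x)$, and call $\oD$ \emph{nef} if it is semi-positive and $\zabs(\oD)\geq0$. Let $\mathcal V$ be the set of valuations of maximal rank on $\Rat(X_{\oK})$. Every point of $X(\oK)$ is the center of one of them \cite[Vol.~II, Chap.~VI, §16, Theorem 37]{ZS}.

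We use two standard theorems on the arithmetic volume $\widehat{\vol}$, normalized as in \cite{Ba}.
\begin{itemize}
\item[(a)] \emph{The Boucksom--Chen formula} \cite[Theorems 1.11 and 2.8]{BC} (see also \cite{Bou} and \cite[§7.3]{Mor}). If $D$ is big, then $\Delta_\nu(D)$ is a convex body of volume $\vol(D)/d!$, the function $G_{\oD,\nu}$ is upper semi-continuous, and $\widehat{\vol}(\oD)=(d+1)!\int_{\Delta_\nu(D)}\max\{0,G_{\oD,\nu}\}$.
\item[(b)] \emph{The arithmetic Hilbert--Samuel theorem} \cite[Theorem 5.3.2]{Mor}. If $\oD$ is nef, then $\widehat{\vol}(\oD)$ equals the arithmetic self-intersection number $h_{\oD}(X)$. Over a function field this comes from asymptotic Riemann--Roch, as recalled in \cite[§2]{Ba}.
\end{itemize}

\begin{coro}\label{coromin}
Let $\oD$ be semi-positive. Then $G_{\oD,\nu}\geq\zabs(\oD)$ for every $\nu\in\mathcal V$, and
\[\zabs(\oD)=\inf_{\nu\in\mathcal V}G_{\oD,\nu}(0).\]
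If $D$ is also big, then $\zabs(\oD)=\inf_{\Delta_\nu(D)}G_{\oD,\nu}$ for every $\nu\in\mathcal V$.
\end{coro}

\begin{proof}
Suppose that $D$ is big. Since $G_{\oD-t\overline\xi,\nu}=G_{\oD,\nu}-t$, statement (a) gives
\[\varphi(t):=\widehat{\vol}(\oD-t\overline\xi)+t(d+1)\vol(D)=(d+1)!\int_{\Delta_\nu(D)}\max\{t,G_{\oD,\nu}\}.\]
So $\varphi$ is constant on $(-\infty,t_0]$ exactly when $G_{\oD,\nu}\geq t_0$ almost everywhere, and by upper semi-continuity this means everywhere. Hence $\mu=\inf_{\Delta_\nu(D)}G_{\oD,\nu}$ does not depend on $\nu$. For $t\leq\zabs(\oD)$, the divisor $\oD-t\overline\xi$ is nef with self-intersection $h_{\oD}(X)-t(d+1)\vol(D)$, and (b) gives $\varphi(t)=h_{\oD}(X)$. Therefore $\mu\geq\zabs(\oD)$. Theorem \ref{thmkey} gives $\hh_{\oD}(x)\geq\mu$ for every $x$, so $\mu=\zabs(\oD)$.

In general, the big case shows that $G_{\oD+\oH,\nu}\geq\zabs(\oD+\oH)\geq\zabs(\oD)$ for all ample $\oH$. Thus $G_{\oD,\nu}\geq\zabs(\oD)$ by \eqref{eqpseff}. The remaining inequality $\zabs(\oD)\geq\inf_\nu G_{\oD,\nu}(0)$ follows from Theorem \ref{thmkey}.
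\end{proof}

\begin{coro}\label{coronef}
For semi-positive $\oD$, the following are equivalent:
\begin{enumerate}
\item $\oD$ is nef;
\item $\widehat\Delta_\nu(\oD)$ contains the origin for all $\nu\in\mathcal V$;
\item each $x\in X(\oK)$ is the center of some $\nu\in\mathcal V$ for which $\widehat\Delta_\nu(\oD)$ contains the origin.
\end{enumerate}
\end{coro}

\begin{proof}
The origin lies in $\widehat\Delta_\nu(\oD)$ if and only if $G_{\oD,\nu}(0)\geq0$. So (1) implies (2) by Corollary \ref{coromin}. Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thmkey}.
\end{proof}

\subsection{Arithmetic ampleness}

Suppose that $X$ is smooth. We call $\nu\in\mathcal V$ \emph{infinitesimal over $x$} if it is the valuation of a flag on the blow-up of $X_{\oK}$ at $x$, made of the exceptional divisor and linear subspaces of it. Its center is then $x$. For $\lambda>0$, put
\[\Delta_\lambda^{-1}=\{\alpha\in\bR_{\geq0}^d\mid\alpha_2+\dots+\alpha_d\leq\alpha_1\leq\lambda\}.\]
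We use two further known results.
\begin{itemize}
\item[(c)] \emph{The arithmetic Nakai--Moishezon criterion} \cite{Zhang,BaNM} (see \cite[§2]{Ba} for function fields). A semi-positive $\oD$ is ample if and only if $D$ is ample and $\zabs(\oD)>0$.
\item[(d)] \emph{The geometric criterion} \cite[Theorem B]{KL}, \cite[Theorems 1.1 and 1.2]{PS}. If $D$ is ample and $\lambda>0$ is less than the infimum of its Seshadri constants, which is positive, then $\Delta_\lambda^{-1}\subseteq\Delta_\nu(D)$ for all infinitesimal $\nu$. Conversely, $D$ is ample if over each point there is an infinitesimal $\nu$ such that $\Delta_\nu(D)$ contains some $\Delta_\lambda^{-1}$.
\end{itemize}

\begin{coro}\label{coroample}
For smooth $X$ and semi-positive $\oD$, the following are equivalent:
\begin{enumerate}
\item $\oD$ is ample;
\item for some $\lambda>0$, the inclusion $\Delta_\lambda^{-1}\times\{\lambda\}\subseteq\widehat\Delta_\nu(\oD)$ holds for all infinitesimal $\nu$;
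\item for some $\lambda>0$, this inclusion holds for at least one infinitesimal $\nu$ over each point of $X(\oK)$.
\end{enumerate}
\end{coro}

\begin{proof}
If $\oD$ is ample, then $G_{\oD,\nu}\geq\zabs(\oD)>0$ for all $\nu$, by Corollary \ref{coromin} and (c). By (d), assertion (2) then holds for every small enough $\lambda$. Clearly (2) implies (3). Under (3), the divisor $D$ is ample by (d), and Theorem \ref{thmkey} gives $\hh_{\oD}(x)\geq\lambda$ for all $x$. Hence $\oD$ is ample by (c).
\end{proof}

\end{document}
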